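\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conditions}[theorem]{Conditions}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\Gr}{\mathcal G}
\newcommand{\Hi}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Nilpotent Lie groups whose $C^*$-algebras have no Cartan subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that the $C^*$-algebra of a connected, simply connected nilpotent Lie group need not contain a Cartan subalgebra, even after stabilization. The examples include the Engel group, which has the smallest possible dimension, and the generic two-step groups with an odd number of generators and a commutator subgroup of dimension at least three. For the groups whose coadjoint orbits have dimension at most two, the existence problem is solved completely.
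\end{abstract}

\section{Introduction}

This article deals with the question whether the $C^*$-algebra of every nilpotent Lie group has a Cartan subalgebra. A $C^*$-subalgebra $B$ of a $C^*$-algebra $A$ is a \emph{Cartan subalgebra} if it is maximal abelian, contains an approximate unit of $A$ and is the range of a faithful conditional expectation $E:A\to B$, and if the normalizers
$$\{a\in A\mid aBa^*\cup a^*Ba\subset B\}$$
generate $A$. By a theorem of Renault \cite{renault}, a separable $C^*$-algebra has such a subalgebra exactly when it is the reduced $C^*$-algebra of a twist over a second countable, topologically principal, Hausdorff \'etale groupoid.

Cartan subalgebras are known to exist in several large classes. Every classifiable simple $C^*$-algebra has one (see \cite{li}), and every separable Fell algebra is Morita equivalent to an algebra which has one (see \cite{hks}). The closest earlier work is that of Li and Renault \cite{lr}, who studied the existence problem for group $C^*$-algebras. They found Cartan subalgebras for many connected Lie groups and showed that the reduced $C^*$-algebras of non-abelian free groups have none. As far as I know, the problem has remained open for nilpotent Lie groups.

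The answer will turn out to be negative. Throughout, $G$ is a connected, simply connected nilpotent Lie group with Lie algebra $\g$. Let $F(\g)$ be the linear span of the stabilizers $\g(\ell)$ of minimal dimension, $\ell\in\g^*$. This is the Frobenius semiradical of Ooms \cite{ooms}. Three types of Lie algebras will be considered:
\begin{enumerate}[(I)]
\item $\g$ is non-abelian, two-step nilpotent and $\dim\g/F(\g)\le1$.
\item $\g$ has an abelian ideal of codimension one and $\dim[\g,\g]\ge2$.
\item $\g$ is the free three-step nilpotent Lie algebra on two generators.
\end{enumerate}
For each of them, $C^*(G)\otimes D$ has no Cartan subalgebra, whatever the non-zero separable liminal $C^*$-algebra $D$ is (Theorem \ref{main}).

The proof takes place on the spectrum. Suppose that $G$ is non-abelian and that $B$ is a Cartan subalgebra of $A=C^*(G)\otimes D$. For $\pi,\pi'\in\wh A$ write
$$\pi\sim\pi'\quad\text{if}\quad B\cap\ker\pi=B\cap\ker\pi'.$$
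Let $M\subset\wh A$ be the copy of the character group of $G$ defined in Section \ref{orbit}. The following conditions will be established.

\begin{conditions}\label{cond}\
\begin{enumerate}
\item Topology of the relation: The relation $\sim$ is open, its classes are quasi-compact, and the closure of every open subset of $\wh A$ is a union of classes.
\item Index obstruction: The classes of the points of $M$ are not all finite subsets of $M$.
\item Separation of characters: If $\g$ is of type (I), (II) or (III), the class of every point of $M$ is a finite subset of $M$.
\end{enumerate}
\end{conditions}

The last two conditions contradict each other. Condition 2 is a variant of the $K$-theoretic obstruction for almost commuting matrices (see \cite{voi} and \cite{el}). Condition 3 comes from the limit sets of generic coadjoint orbits. For two-step groups these are affine subspaces, as described by G\"unther and Ludwig (see \cite{gl}, Section 2.3).

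A criterion covering all nilpotent Lie groups is not obtained. A necessary and sufficient one is given for the groups with orbits of dimension at most two (Corollary \ref{class}).

\section{Preliminaries}

\subsection{Orbit method}\label{orbit}
The algebra $C^*(G)$ is separable and liminal, and the Kirillov map identifies $\wh G$ homeomorphically with the space $\g^*/G$ of coadjoint orbits $O_\ell$ (see \cite{brown}). The quotient map $\g^*\to\wh G$ is continuous and open, so taking preimages commutes with taking closures.

The characters of $G$ correspond to the vector space $[\g,\g]^\perp$. Multiplication by a character is an automorphism of $C^*(G)$, which acts on the orbits by a translation.

Let $D\neq0$ be separable and liminal. Then $A=C^*(G)\otimes D$ is separable and liminal, and $\wh A=\wh G\times\wh D$. Fix a separated point $\rho\in\wh D$, that is, a point which can be separated from every other point by disjoint open sets. Such points exist by \cite{dix}, 3.9.4. Put
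$$M:=[\g,\g]^\perp\times\{\rho\}.$$
This closed subset of $\wh A$ will be identified with $[\g,\g]^\perp$. The corresponding quotient of $A$ is $C_0(M,\K)$, where $\K$ denotes the compact operators on the space of $\rho$. The representation belonging to $\chi\in M$ is written $\pi_\chi$.

\subsection{Weights}\label{weights}
Let $Y$ be a second countable locally compact Hausdorff space and $\psi$ a representation of $C_0(Y)$ by compact operators on a Hilbert space $\Hi$. A point $y\in Y$ is a \emph{weight} of $\psi$ if
$$\Hi_y:=\{v\in\Hi\mid\psi(f)v=f(y)v\ \ \forall f\in C_0(Y)\}$$
is non-zero, and $\dim\Hi_y$ is its \emph{multiplicity}. The weights form a closed discrete set, and $\psi(f)=\sum_yf(y)P_y$, where $P_y$ is the projection onto $\Hi_y$.

If $\psi$ is a $*$-homomorphism from $C_0(Y)$ into a liminal $C^*$-algebra, the spectrum of its image is a closed subset of $Y$. It consists exactly of the weights of the representations $\pi\circ\psi$ with $\pi$ irreducible. Indeed, a character of the image extends to a pure state, whose GNS vector is a weight vector.

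\subsection{Cartan subalgebras and groupoids}\label{groupoids}
Let $B$ be a Cartan subalgebra of a separable liminal $C^*$-algebra $A$. By \cite{renault}, Theorem 5.9, one can write
$$A=C^*_r(\Gr,\Sigma),\qquad B=C_0(X).$$
Here $\Sigma$ is a twist over a second countable, locally compact, Hausdorff \'etale groupoid $\Gr$ with unit space $X$. The expectation $E$ is restriction to $X$. The points $x\in X$ whose isotropy group $\Gamma_x$ is trivial are dense. If all isotropy groups are trivial, $B$ is called a \emph{$C^*$-diagonal}.

Since $A$ is nuclear, $\Gr$ is amenable (see \cite{tak}). Hence the full and reduced twisted $C^*$-algebras coincide for $\Gr$ and for the subgroupoids used below (see \cite{adr} and \cite{sw}). The following standard facts are therefore available.
\begin{itemize}
\item For an open subgroupoid $\Gr'$ with unit space $U$, extension by zero embeds $C^*(\Gr',\Sigma)$ into $A$. For $\Gr'=\Gr|_U$ the image is the hereditary subalgebra $A_U:=\ol{C_0(U)AC_0(U)}$.
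\item If $Z\subset U$ is closed and $\Gr'$-invariant, restriction maps $C^*(\Gr',\Sigma)$ onto $C^*(\Gr'|_Z,\Sigma)$. The kernel is the ideal generated by $C_0(U\setminus Z)$.
\item The twisted group algebra $A_x:=C^*(\Gamma_x,\Sigma)$ is unital and its canonical trace is faithful.
\end{itemize}

\subsection{The Heisenberg groups}\label{heis}
Every non-abelian $G$ has a Heisenberg group $\HH_n$ of dimension $2n+1\geq3$ as a quotient. To see this, choose $\ell\in\g^*$ which vanishes on $[\g,[\g,\g]]$ but not on $[\g,\g]$, and divide $\g$ by the ideal $\g(\ell)\cap\ker\ell$.

The central character makes $Q:=C^*(\HH_n)\otimes\K$ a $C_0(\R)$-algebra. Denote its restriction to an interval $J$ by $Q_J$ and its fibre at $\lambda$ by $Q_\lambda$. Then $Q_0=C_0(\R^{2n},\K)$, and over $\R\setminus\{0\}$ the Schr\"odinger representations identify $Q$ with a trivial field of compact operators.

As $\dim\HH_n$ is odd, Connes' Thom isomorphism \cite{connes} gives $K_0(Q)=0$. For $\varepsilon>0$, the quotient $Q/Q_{(-\varepsilon,\varepsilon)}$ is a sum of two cones. Thus $K_0(Q_{(-\varepsilon,\varepsilon)})=0$ as well, and by exactness
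\begin{equation}\label{inj}
K_0\big(Q_{[-\varepsilon,\varepsilon]}\big)\longrightarrow K_0(Q_{-\varepsilon})\oplus K_0(Q_\varepsilon)\quad\text{is injective.}
\end{equation}

\section{Condition 1}

In this section, $A$ is any separable liminal $C^*$-algebra with a Cartan subalgebra $B=C_0(X)$. The weights of $\pi\in\wh A$ are by definition those of $\pi|_B$. So $\pi\sim\pi'$ means that $\pi$ and $\pi'$ have the same weights. The class of $\pi$ is denoted by $[\pi]$, and the union of the classes which meet a set $W$ by $\sat(W)$.

\begin{lemma}\label{fibre}
The weights of $\pi\in\wh A$ form one $\Gr$-orbit. If $x$ is one of them, restriction to the weight space of $x$ gives a homeomorphism from $[\pi]$ onto $\wh{A_x}$.
\end{lemma}

\begin{proof}
Let $a\in A$ be a section with compact support in an open bisection. If this bisection contains an arrow $\gamma$ from $x$ to $x'$, then $\pi(a)\Hi_x\subset\Hi_{x'}$. Since $a^*a\in B$, this map is injective when $a(\gamma)\ne0$. If the bisection contains no arrow with source $x$, then $\pi(a)\Hi_x=0$. Hence the set of weights is invariant, and the sum of the weight spaces over one orbit is a subrepresentation. The first claim follows from irreducibility.

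The orbit of $x$ is discrete, so there is an open set $U$ which meets it in $x$ only. Then $\{x\}$ is invariant for $\Gr|_U$, and $A_x$ is the quotient of $A_U$ by the ideal generated by $C_0(U\setminus\{x\})$.

Restriction to the hereditary subalgebra $A_U$ identifies $\{\pi'\mid\pi'(A_U)\ne0\}$ homeomorphically with $\wh{A_U}$. The restriction of $\pi'$ factors through $A_x$ exactly when $x$ is the only weight of $\pi'$ in $U$, that is, when $\pi'\sim\pi$.
\end{proof}

\begin{proposition}\label{one}
The classes of $\sim$ are quasi-compact. For every open $W\subset\wh A$, the set $\sat(W)$ is open and $\ol W$ is a union of classes.
\end{proposition}

\begin{proof}
The first assertion follows from Lemma \ref{fibre}, because $A_x$ is unital.

Let $I$ be the ideal with spectrum $W$, and let $W^\flat\subset X$ be the set of weights of the members of $W$. Take $x\in X$. It is a weight of some irreducible representation, so one can choose $U$ as above and $f\in C_0(U)$ with $f(x)=1$.

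If $\pi$ has the weight $x$ and $\pi(I)\ne0$, then $\pi(I)$ contains all compact operators, and so $\pi(fIf)\neq0$. Therefore $x\in W^\flat$ if and only if $I\cap A_U$ has a non-zero image in $A_x$. For $a\in I$, the canonical trace of the image of $faf$ is $E(a)(x)$. As this trace is faithful,
$$W^\flat=\{x\in X\mid E(a)(x)\ne0\text{ for some }a\in I\}.$$
This set is open. By Lemma \ref{fibre}, $\sat(W)=\{\pi\mid\pi(C_0(W^\flat))\ne0\}$, which is open too.

If $W\ne\emptyset$, then $W^\flat$ contains a point with trivial isotropy. By Lemma \ref{fibre} again, $W$ contains a one-point class. So the one-point classes are dense in $\wh A$.

Finally, put $W':=\wh A\setminus\ol W$. The open set $W\cap\sat(W')$ contains no one-point class and hence is empty. Since $\sat(W')$ is open, it does not meet $\ol W$ either. Thus $\sat(W')=W'$.
\end{proof}

The last assertion says that the regular ideals of $A$ are determined by their intersections with $B$. More general results of this kind can be found in \cite{bfpr} and \cite{exel}.

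\section{Condition 2}

\subsection{Commutative subalgebras in the Heisenberg case}
The next lemma shows that a commutative subalgebra of $Q$ cannot provide local coordinates on the space of characters. For a $*$-homomorphism $\psi:C_0(Y)\to Q$ and $\xi\in\R^{2n}$, let $\psi_\xi:C_0(Y)\to\K$ be its composition with the evaluation of $Q_0$ at $\xi$.

\begin{lemma}\label{index}
There is no $*$-homomorphism $\psi:C_0(Y)\to Q$ with the following two properties.
\begin{enumerate}[(i)]
\item Some $y\in Y$ is a weight of multiplicity one of $\psi_0$ and is not a weight of any $\psi_\xi$ with $\xi\ne0$.
\item For distinct $\xi,\xi'$ in some neighbourhood of $0$, the representations $\psi_\xi$ and $\psi_{\xi'}$ have no common weight.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\psi$ exists. For $\varepsilon\geq0$, let $Y_\varepsilon\subset Y$ be the spectrum of the image of $C_0(Y)$ in $Q_{[-\varepsilon,\varepsilon]}$. The norm of an element of $Q$ in $Q_{[-\varepsilon,\varepsilon]}$ decreases to its norm in $Q_0$ as $\varepsilon\to0$. Hence the closed sets $Y_\varepsilon$ decrease to $Y_0$.

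First, an open ball will be found in $Y_0$. Choose $f\in C_c(Y)$ with $0\le f\le1$ which equals $1$ on an open neighbourhood $Y'$ of $y$ and vanishes at the other weights of $\psi_0$. Then $\psi_0(f)$ is a projection of rank one. By norm continuity, for small $\xi$ the operator $\psi_\xi(f)$ has at most one eigenvalue greater than $1/2$, counted with multiplicity. So $\psi_\xi$ has at most one weight in $Y'$, of multiplicity one.

On the other hand, having a weight in a given open set is an open condition on $\xi$. Thus, for a small open ball $W$ around $0$, every $\xi\in\ol W$ has exactly one weight $q(\xi)\in Y'$, and $q$ is continuous. By (ii), one can assume that $q$ is injective, hence a homeomorphism of $\ol W$ onto its image.

Let $Z$ be the set of all weights of the $\psi_\xi$ with $\xi\notin W$. By Section \ref{weights}, applied to the algebra $C_0(\R^{2n}\setminus W,\K)$, it is closed. By (i), it does not contain $y=q(0)$. Choose an open ball $W'\subset W$ around $0$ with $q(W')\cap Z=\emptyset$. Since $Y_0\cap(Y'\setminus Z)$ is open in $Y_0$ and contained in $q(W)$, the set $q(W')$ is open in $Y_0$.

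In this way $C_0(W')$ becomes an ideal of $C_0(Y_0)\subset Q_0$. A function $h\in C_0(W')$ is mapped to the field which equals $h(\xi)e_\xi$ for $\xi\in W'$ and vanishes elsewhere, where $(e_\xi)$ is a continuous family of projections of rank one. As $W'$ is a ball, the induced map
$$K_0(C_0(W'))\longrightarrow K_0(Q_0)\cong\Z$$
is an isomorphism. The Bott element of $W'$ therefore gives a continuous map $P$ from $Y_0\cup\{\infty\}$ to the projections of one fixed rank in a matrix algebra, such that $[P]-[P(\infty)]$ has a non-zero image in $K_0(Q_0)$.

By Tietze's theorem and functional calculus, $P$ extends with the same rank to a neighbourhood of $Y_0\cup\{\infty\}$ in $Y\cup\{\infty\}$. By compactness, this neighbourhood contains $Y_\varepsilon$ for some $\varepsilon>0$. One obtains a class $\beta\in K_0(Q_{[-\varepsilon,\varepsilon]})$ with non-zero image in $K_0(Q_0)$.

Each of the two maps $C_0(Y_\varepsilon)\to Q_{\pm\varepsilon}$ factors through $C_0(T)$, where $T$ is its discrete set of weights. A class in $K_0(C_0(T))=\bigoplus_T\Z$ is determined by its ranks at the points of $T$, and those of $[P]-[P(\infty)]$ are all zero. So $\beta$ vanishes in $K_0(Q_{\pm\varepsilon})$, and $\beta=0$ by (\ref{inj}). This is a contradiction.
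\end{proof}

\subsection{Transition to $G$}

\begin{proposition}\label{two}
Let $G$ be non-abelian and let $B$ be a Cartan subalgebra of $A=C^*(G)\otimes D$. Then the classes $[\chi]$, $\chi\in M$, are not all finite subsets of $M$.
\end{proposition}

\begin{proof}
Suppose that they are. Then $M$ is a union of classes, and so $\sim$ is an open relation on $M$.

\emph{Choice of a character.} If $[\chi]$ contains $r$ points with disjoint open neighbourhoods $W_1,\dots,W_r$ in $M$, then every point of the open set $\bigcap_j\sat(W_j)$ has a class which meets all the $W_j$. Hence the sets $M_k:=\{\chi\mid\#[\chi]\le k\}$ are closed. By Baire's theorem, one of them has non-empty interior.

Choose $\chi_0$ in this interior such that $r=\#[\chi_0]$ is maximal, and choose the $W_j$ for $[\chi_0]$ with $\chi_0\in W_1$. The class of a point close to $\chi_0$ has at most $r$ elements and meets each $W_j$, so it meets $W_1$ exactly once. Consequently,
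\begin{equation}\label{ineq}
\text{distinct points of $M$ close to $\chi_0$ lie in different classes.}
\end{equation}
After replacing $B$ by its image under the automorphism given by a character, one may assume that $\chi_0=0$.

\emph{The isotropy group.} Let $x$ be a weight of $\pi_0$. By Lemma \ref{fibre}, the unital liminal algebra $A_x$ has finite spectrum. So it is finite-dimensional, and $\Gamma:=\Gamma_x$ is finite.

Choose disjoint open bisections around the elements $\gamma\in\Gamma$, the one around the unit being contained in $X$. For $z$ near $x$, let $\gamma(z)$ be the arrow with source $z$ in the bisection of $\gamma$, and let $\gamma z$ be its range. By continuity,
$$\gamma(\gamma'z)\,\gamma'(z)=(\gamma\gamma')(z)\qquad\forall\,\gamma,\gamma'\in\Gamma$$
for all $z$ in an open neighbourhood $U_0$ of $x$. One can take $U_0$ to meet the orbit of $x$ in $x$ only. The set $U:=\{z\in U_0\mid\Gamma z\subset U_0\}$ is an open neighbourhood of $x$ on which $\Gamma$ acts. The arrows $\gamma(z)$ with $z\in U$ form an open subgroupoid $\Gr'\cong\Gamma\ltimes U$.

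The $\Gamma$-invariant functions in $C_0(U)$ are central in $A':=C^*(\Gr',\Sigma)\subset A_U$. They make $A'$ a $C_0(U/\Gamma)$-algebra, whose fibre at $y:=\Gamma x=\{x\}$ is $A_x$.

\emph{A commutative subalgebra.} Let $p_0\in A_x$ be a minimal projection in the matrix summand which corresponds to $\pi_0$. Lift it to a self-adjoint $h\in A'$. By upper semicontinuity, the fibre norm of $h^2-h$ is less than $1/8$ on an open neighbourhood $Y$ of $y$ in $U/\Gamma$. In these fibres the spectrum of $h$ avoids $[1/4,3/4]$.

Let $p:=g(h)$, where $g$ is continuous, vanishes on $(-\infty,1/4]$ and equals $1$ on $[3/4,\infty)$. Then $p$ is a projection in every fibre over $Y$, and its value at $y$ is $p_0$. Therefore
$$\varphi:C_0(Y)\to A,\qquad\varphi(f):=fp,$$
is a $*$-homomorphism.

Let $\pi\in\wh A$. The weight space of $y$ for $\pi\circ\varphi$ is the range of $p_0$ in the weight space $\Hi_x$ of $\pi$. By Lemma \ref{fibre}, it has dimension one for $\pi=\pi_0$ and is zero otherwise. Moreover, if $\Gamma z\in Y$ is a weight of $\pi\circ\varphi$, then some point of $\Gamma z$ is a weight of $\pi$. So $\pi\circ\varphi$ and $\pi'\circ\varphi$ can have a common weight only if $\pi\sim\pi'$.

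Now take a Heisenberg quotient $\HH_n$ of $G$. Its characters form a linear subspace $\R^{2n}$ of $M$, and $Q=C^*(\HH_n)\otimes\rho(D)$ is a quotient of $A$. By the last paragraph and (\ref{ineq}), the composition of $\varphi$ with $A\to Q$ has both properties of Lemma \ref{index}. This is impossible.
\end{proof}

For a $C^*$-diagonal all classes are single points. Hence one gets:

\begin{corollary}
If $G$ is non-abelian, then $C^*(G)\otimes D$ has no $C^*$-diagonal.
\end{corollary}

\section{Condition 3}

\subsection{The setting}
Let $S\subset\g^*$ be the intersection of the closures $\ol\Omega$ of all $G$-invariant open sets $\Omega\subset\g^*$ with $0\in\ol\Omega$. This set depends on $\g$ only.

Suppose that $(\pi,\rho')\in\wh A$ is equivalent to $\chi\in M$. If $\rho'\ne\rho$, there is an open neighbourhood $N$ of $\rho$ with $\rho'\notin\ol N$. This contradicts Proposition \ref{one} for the open set $\wh G\times N$. So $\rho'=\rho$. Applying the same proposition to the sets $\big((\chi+\Omega)/G\big)\times\wh D$, one finds that
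\begin{equation}\label{inS}
\text{the orbit of $\pi$ is contained in $\chi+S$.}
\end{equation}
It will be shown in each of the three cases that $S$ lies in a subspace of $[\g,\g]^\perp$ of dimension at most one. Fix a Euclidean norm on $\g^*$.

\begin{lemma}\label{limit}
Let $m\in S$ and let $R\subset\g^*$ be an invariant open set on which $\ell\mapsto\dist(m,O_\ell)$ is continuous. Then $\dist(m,O_{\ell_k})\to0$ for every sequence $(\ell_k)_k$ in $R$ which converges to $0$.
\end{lemma}

\begin{proof}
Otherwise, for some $\varepsilon>0$, the invariant open set $\Omega=\{\ell\in R\mid\dist(m,O_\ell)>\varepsilon\}$ contains a subsequence. Then $0\in\ol\Omega$, whereas $m\notin\ol\Omega$.
\end{proof}

\subsection{First case}
Let $\g$ be of type (I), and let $R$ be the set of all $\ell$ for which $\dim\g(\ell)$ is minimal. In a two-step algebra one has $[\g,\g]\subset\g(\ell)$ and $O_\ell=\ell+\g(\ell)^\perp$. On $R$ the stabilizer depends continuously on $\ell$, so Lemma \ref{limit} applies.

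For $\ell\in R$, the orbits $O_{\ell/k}=\ell/k+\g(\ell)^\perp$ have the limit set $\g(\ell)^\perp$ (compare \cite{gl}, Section 2.3). Hence
$$S\subset\bigcap_{\ell\in R}\g(\ell)^\perp=F(\g)^\perp.$$
This is a subspace of $[\g,\g]^\perp$ of dimension at most one.

\subsection{Second case}
Let $\g=\R X_0\oplus\mathfrak a$ be of type (II), with $\mathfrak a$ an abelian ideal. Write $\ell=(\xi,\eta)\in\R\times\mathfrak a^*$. Let $N$ be the transpose of $\operatorname{ad}X_0|_{\mathfrak a}$, which has rank at least two, and let $d$ be maximal with $N^d\ne0$. On the invariant open set $R:=\{N^d\eta\ne0\}$ the orbits are
$$O_{(\xi,\eta)}=\R\times\{e^{sN}\eta\mid s\in\R\}.$$
Since $|e^{sN}\eta|\ge c|s|^d$ for large $|s|$, locally uniformly on $R$, the distance to the orbit is continuous there.

Let $m=(\xi,w)\in S$. By Lemma \ref{limit}, whenever $\eta_k\to0$ and $N^d\eta_k\ne0$, there are real numbers $s_k$ with
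\begin{equation}\label{trans}
e^{s_kN}\eta_k\longrightarrow w.
\end{equation}
First take $\eta_k=\eta/k$. Then $s_k=O(k^{1/d})$, and all terms of degree less than $d$ in (\ref{trans}) tend to zero. Thus $w\in\R N^d\eta$ for every $\eta$ with $N^d\eta\ne0$. If $d=1$, this gives $w=0$, because $N$ has rank at least two.

Now let $d\ge2$ and suppose that $w\ne0$. After rescaling $\eta$, one has $w=-N^d\eta$. Identify the span of $\eta,N\eta,\dots,N^d\eta$ with the polynomials of degree at most $d$ in a variable $u$, by sending $N^j\eta$ to $u^{d-j}/(d-j)!$. Then $N$ is differentiation, $e^{sN}$ is translation by $s$, and $w$ is the constant $-1$. So (\ref{trans}) says that for all polynomials $p_k\to0$ of degree exactly $d$ there are $s_k$ with
$$p_k(s_k)\to-1\qquad\text{and}\qquad p_k'(s_k)\to0.$$
For even $d$ this fails for $p_k(u)=u^d/k$. For odd $d\geq3$ take
$$p_k(u)=\frac{u^{d-1}}k\Big(1-\frac u{k^2}\Big).$$
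If $p_k(s)<0$, then $s>k^2$, and therefore
$$p_k'(s)=\frac{s^{d-2}}k\Big(d-1-\frac{ds}{k^2}\Big)\le-k.$$
This is again a contradiction. Hence $w=0$, and $S$ is contained in the line $\mathfrak a^\perp\subset[\g,\g]^\perp$.

\subsection{Third case}
Let $\g$ have the basis $X_1,\dots,X_5$ with the non-zero brackets
$$[X_1,X_2]=X_3,\qquad[X_1,X_3]=X_4,\qquad[X_2,X_3]=X_5.$$
In the coordinates $x_j=\ell(X_j)$, the polynomials $x_4$, $x_5$ and
$$C:=\tfrac12x_3^2+x_5x_1-x_4x_2$$
are invariant. A continuous invariant function which vanishes at $0$ vanishes on $S$. So every $m\in S$ has the form $(m_1,m_2,0,0,0)$.

Suppose that $m\ne0$. For small $\delta>0$ the open cone
$$\Lambda:=\big\{(x_4,x_5)\mid x_5m_1-x_4m_2>\delta|(x_4,x_5)|\big\}$$
is non-empty. Let $\Omega$ be the invariant open set where $C<0$ and $(x_4,x_5)\in\Lambda$. It contains the points $t(-m_1,-m_2,0,x_4,x_5)$ with $t>0$ and $(x_4,x_5)\in\Lambda$, so $0\in\ol\Omega$.

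However, $C>0$ whenever $(x_4,x_5)\in\Lambda$ and $|(x_1,x_2)-(m_1,m_2)|<\delta$. Thus $m\notin\ol\Omega$, a contradiction. Hence $S=\{0\}$.

\subsection{Finiteness of the classes}
In all three cases, $S$ lies in a line $\mathfrak s\subset[\g,\g]^\perp$. By (\ref{inS}), every affine line $\chi+\mathfrak s$ in $M$ is a union of classes. By Proposition \ref{one}, the relation $\sim$ on this line is open and has compact classes.

Its graph is closed. Indeed, $\chi\sim\chi'$ holds if and only if $\|\pi_\chi(b)\|=\|\pi_{\chi'}(b)\|$ for all $b\in B$, and these norms are continuous on $M$. Lemma \ref{line} in the appendix now shows that the classes are finite.

This proves Condition 3. Together with Proposition \ref{two}, it gives the following result.

\begin{theorem}[Main result]\label{main}
Let $G$ be a connected, simply connected nilpotent Lie group whose Lie algebra is of type (I), (II) or (III). Then $C^*(G)\otimes D$ has no Cartan subalgebra for any non-zero separable liminal $C^*$-algebra $D$. In particular:
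\begin{enumerate}
\item $C^*(G)$ has no Cartan subalgebra.
\item No separable $C^*$-algebra which is Morita equivalent to $C^*(G)$ has a Cartan subalgebra.
\item $C^*(G\times G')$ has no Cartan subalgebra for any connected nilpotent Lie group $G'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only the three consequences remain to be checked. For the first and the third, take $D=\mathbb C$ and $D=C^*(G')$. For the second, let $B_1$ be a Cartan subalgebra of such an algebra $A_1$. Then $B_1\otimes c_0$ is a Cartan subalgebra of $A_1\otimes\K(\ell^2)$, and this algebra is isomorphic to $C^*(G)\otimes\K(\ell^2)$ by \cite{bgr}.
\end{proof}

\section{Examples}

\subsection{Groups with orbits of dimension at most two}
The algebra $C^*(\HH_1)$ does have a Cartan subalgebra, namely the algebra $B$ of radial elements. No novelty is claimed for this fact, and the short proof is included for completeness.

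The circle acts on $\HH_1$ by rotations, and $B$ is the fixed point algebra. Averaging over the circle gives a faithful conditional expectation $E$ onto $B$ and an approximate unit in $B$. The eigenvectors of the action normalize $B$ and span a dense subspace.

In each Schr\"odinger representation, the action is implemented by unitaries which act on the Hermite functions by pairwise different characters. So the image of $B$ is the algebra of diagonal compact operators. As these representations are jointly faithful, $B$ is abelian, and every $a$ which commutes with $B$ satisfies $a=E(a)$. Thus $B$ is a Cartan subalgebra. Its classes in the plane of characters are the concentric circles, in accordance with Condition 2.

Here $\dim\g/F(\g)=2$, so the bound in (I) cannot be raised.

\begin{corollary}\label{class}
Suppose that all coadjoint orbits of $G$ have dimension at most two. Then $C^*(G)$ has a Cartan subalgebra if and only if $G$ is isomorphic to $\R^k$ or to $\HH_1\times\R^k$ for some $k\ge0$. The same holds for $C^*(G)\otimes\K(\ell^2)$.
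\end{corollary}

\begin{proof}
For these two families, Cartan subalgebras are obtained as tensor products.

Conversely, by \cite{acl}, a nilpotent Lie algebra with orbits of dimension at most two either has an abelian ideal of codimension one or is, up to an abelian direct summand, free two-step on three generators or free three-step on two generators. In the first situation, $\g$ is of type (II) unless $\dim[\g,\g]\le1$, in which case $G$ belongs to one of the two families. The two free algebras are of type (I), by the next subsection, and of type (III). So Theorem \ref{main} applies.
\end{proof}

In dimension at most four, the only group outside these two families is the Engel group, with brackets $[X_1,X_2]=X_3$ and $[X_1,X_3]=X_4$. It is of type (II). Hence it is the unique example of smallest dimension.

\subsection{Two-step groups with an odd number of generators}
A two-step algebra with $r=\dim\g/[\g,\g]$ and $p=\dim[\g,\g]$ is determined by the $p$-dimensional space $\mathcal P$ of skew-symmetric forms $\ell([\cdot,\cdot])$ on $\g/[\g,\g]\cong\R^r$.

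\begin{corollary}
Let $r\ge3$ be odd and $3\le p\le r(r-1)/2$. For all $\mathcal P$ in a non-empty Zariski open subset of the Grassmannian, the conclusions of Theorem \ref{main} hold. In particular, they hold for the free two-step nilpotent Lie group on $r$ generators.
\end{corollary}

\begin{proof}
A skew-symmetric $r\times r$ matrix has rank $r-1$ exactly when the vector of its $r$ signed Pfaffians of order $r-1$ is non-zero, and this vector then spans its kernel. If these Pfaffians are linearly independent as polynomials on $\mathcal P$, the kernels span $\R^r$, and so $F(\g)=\g$.

Linear independence is a Zariski open condition, and it is preserved when $\mathcal P$ is enlarged. It therefore suffices to give one example with $p=3$. Take the image of $\mathfrak{so}(3)$ in its irreducible real representation of dimension $r$. Every non-zero element has a one-dimensional kernel. The span of these kernels is $SO(3)$-invariant and hence equals $\R^r$.
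\end{proof}

The method does not decide the problem for the free two-step groups on an even number $r\ge4$ of generators.

\section{Appendix}

\begin{lemma}\label{line}
Let $\sim$ be an open equivalence relation on $\R$ with closed graph and compact classes. Then all classes are finite.
\end{lemma}

\begin{proof}
Let $K$ be a class. If $K$ meets the closure of a set $J$, then
\begin{equation}\label{closure}
K\subset\ol{\sat(J)}.
\end{equation}
Indeed, if $W$ is an open neighbourhood of a point of $K$, the open set $\sat(W)$ contains $K$ and so meets $J$. Taking $J=\R\setminus K$ shows that $K$ has empty interior.

Suppose that $K$ is infinite. Then $\R\setminus K$ has a bounded component $J$. Since the graph is closed, $\sat(\ol J)$ is closed. Thus $\sat(J)=\sat(\ol J)\setminus K$ is open and closed in $\R\setminus K$, and it is a union of components.

Fix $c\in J$ and let $\delta>0$ be the distance between the compact sets $[c]$ and $K$. If a bounded component $J'$ is contained in $\sat(J)$, then $\sat(J')$ is a union of components which meets $J$, so it contains $J$. Hence $J'$ meets $[c]$ and has length at least $\delta$.

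As $K$ is bounded, there are only finitely many such $J'$, and there are just two unbounded components. So $\sat(J)$ is a finite union of intervals. By (\ref{closure}), $K$ is contained in the finite set of their endpoints, a contradiction.
\end{proof}

\end{document}
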